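# Laplacian systems with arbitrary weights in logarithmic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Gall showed that Laplacian systems of undirected graphs with polynomially bounded weights can be solved approximately in logarithmic space. Later solvers removed the randomness, but their space still grows with the logarithm of the ratio between edge weights. We remove this dependence. Every row- and column-diagonally dominant system with entries written in binary can be solved to inverse-polynomial relative error in logarithmic space, even when its condition number is exponential. This includes all undirected and Eulerian Laplacians. For undirected graphs with arbitrary weights, we also approximate every Laplacian eigenvalue to constant relative error, and random walks of exponential length, in logarithmic space.

## 1. Introduction

Input numbers are rationals written in binary. We write $n$ for the dimension and $N\ge n$ for the input length, including the accuracy $\epsilon\in(0,1)$. The ratio $\rho$ of the largest edge weight to the smallest can be exponential in $N$. Logarithms are binary. Put

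$$\ell(N,\epsilon)=\log\Big(2+\frac{\log(1/\epsilon)}{\log N}\Big).$$

Then $\ell=O(1)$ for $\epsilon=N^{-O(1)}$, and always $\ell\log N=O(\log(N/\epsilon))$.

### 1.1 Previous results

- Le Gall [LG] solves undirected Laplacian systems in randomized space $O(\log(n\rho/\epsilon)+\log\log(1/\gamma))$, with failure probability $\gamma$. Doron, Le Gall and Ta-Shma [DLT] extend this to Eulerian graphs and to digraphs that mix in polynomial time.
- Murtagh, Reingold, Sidford and Vadhan [MRSV] give a deterministic undirected solver. On weighted graphs it uses space $O(\log(N\rho)\log\log(N\rho/\epsilon))$; see [DMVZ, Lemma 5.4].
- Ahmadinejad et al. [AKM+] extend that solver to Eulerian graphs. They also show how to boost the precision of random-walk estimates.
- A recent preprint of OpenAI [O] proves $\mathsf L=\mathsf{BPL}$. It includes the following approximation statement; see also [CHW].

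> **Derandomization theorem [O].** Fix a randomized polynomial-time logspace machine and a constant $c$. The machine's acceptance probability on an input of length $N$ can be computed within $N^{-c}$ in deterministic space $O(\log N)$.

Together these results give deterministic space $O(\ell(N\rho,\epsilon)\log(N\rho))$, which we take as the state of the art. This is logarithmic only for polynomially bounded weights. Once $\rho\ge 2^{\log^2N}$, it is no better than exact linear algebra, which uses space $O(\log^2N)$ [Cs]. Ta-Shma's quantum logspace solver [Ta] also assumes a polynomial condition number.

### 1.2 New results

Below, "computable in space $O(s)$" asserts both of the following.

- **Randomized, unconditionally.** An always-halting algorithm uses space $O(s+\log\log(1/\gamma))$, and its entire output is correct with probability at least $1-\gamma$. This is the model of [LG].
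- **Deterministic, using [O] as a black box.** A deterministic algorithm uses space $O(s)$. With Saks–Zhou [SZ] in place of [O], the bound is $O(s+\log^{3/2}N)$.

Call $A$ *row- and column-diagonally dominant* (RCDD) if $A_{ii}\ge\sum_{j\ne i}|A_{ij}|$ and $A_{ii}\ge\sum_{j\ne i}|A_{ji}|$ for all $i$. Write $A^+$ for its pseudoinverse, $U=(A+A^T)/2$, and $\|x\|_U=\sqrt{x^TUx}$.

**Theorem 1 (main theorem).** Given any RCDD matrix $A$ and $\epsilon\in(0,1)$, a matrix $Z$ with the following property is computable in space $O(\ell(N,\epsilon)\log N)$. For every $b\in\operatorname{im}A$, with $x=A^+b$,

$$\|Zb-x\|_2\le\epsilon\|x\|_2,\qquad \|Zb-x\|_U\le\epsilon\|x\|_U,\qquad \|AZb-b\|_2\le\epsilon\|b\|_2. \tag{1}$$

If $A$ is symmetric, then so is $Z$, and $(1-\epsilon)A^+\preceq Z\preceq(1+\epsilon)A^+$.

The weights now enter only through their bit length, so the dependence on $\rho$ drops from $\log\rho$ to $\log\log\rho$. In Le Gall's formulation the result reads as follows.

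**Corollary 2.** Let $\mathcal L$ be the normalized Laplacian of a connected undirected graph with arbitrary weights. Given a lower bound $\lambda\in(0,1]$ on its spectral gap and a vector $b$ with $\|b\|_2\le1$, the vector $\mathcal L^+b$ is computable to additive Euclidean error $\epsilon$ in space $O(\ell(N,\epsilon\lambda)\log N)$.

This contains [LG, Theorem 1.1]. It also makes the dependence on $1/\lambda$ in [LG, Theorem 3.3] doubly logarithmic. For integer weights up to $2^{\log^2 n}$ and $\epsilon=n^{-O(1)}$, the bound falls from $O(\log^2n)$ to $O(\log n\log\log n)$.

**Theorem 3 (all eigenvalues).** Let $L$ be an undirected Laplacian with arbitrary weights, $D$ a positive diagonal matrix, and $1/N\le\delta<1$. Every eigenvalue of $D^{-1/2}LD^{-1/2}$ is computable within a factor $1\pm\delta$ in space $O(\log N\log(2/\delta))$.

Le Gall's second theorem treats only the smallest nonzero eigenvalue, for polynomially bounded weights, in space $O(\delta^{-1}\log n)$. Doron and Ta-Shma [DT] treat the whole spectrum with constant *additive* error.

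**Theorem 4 (walks of unbounded length).** For arbitrary weights, the following are computable to additive error $\epsilon$ in space $O(\log(N/\epsilon))$:

1. in a connected Eulerian graph, the probability that the random walk from a given vertex first enters a given set at a given vertex;
2. in an undirected graph, the $t$-step transition probabilities, with $t$ written in binary.

Earlier estimates of $t$-step probabilities, such as [AKM+], have space bounds that grow at least as $\log t$.

Section 7 gives barriers to strengthening Theorem 1. Additive error for arbitrary weights is $\mathsf{NL}$-hard, and so is dropping column dominance. A better dependence on $\epsilon$ would improve Savitch's bound. The deterministic form of the theorem implies that promise-$\mathsf{BPL}$ can be derandomized, so a result like [O] is necessary for it.

### 1.3 Method

With arbitrary weights, a random walk can stay trapped for exponential time. Contracting heavy edges is a familiar remedy in time-efficient solvers, which can process the weight scales one after another (see, e.g., [CKP+]). In small space we cannot afford to compose a computation for each scale.

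The main new step is a **single contraction that handles all scales at once** (Lemma 7). It compares each edge with its own bottleneck to the target set. The contracted graph may still have exponentially varying weights. Nevertheless its walk reaches the target in polynomial time, and its hitting probabilities are almost unchanged.

We then recover $L^+$ from hitting probabilities, in the coordinates of a maximum spanning tree. In these coordinates each entry is needed only to inverse-polynomial accuracy at its own scale. The use of maximum spanning trees for Laplacian systems goes back to Vaidya. Precision boosting in small space follows [MRSV, AKM+].

## 2. Computational tools

The following are computable in deterministic logspace:

- iterated sums and products, and quotients, of binary integers [HAB], and hence rational matrix products and square roots to polynomially many bits (by the binomial series);
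- undirected connectivity [Re];
- a maximum spanning tree. Order the edges by decreasing weight, breaking ties by index. Keep an edge exactly when the earlier edges do not connect its endpoints [NT].

Our only other primitive is the following.

> **Pow.** Given a substochastic matrix $Q$ and $t$ in unary, output all entries of $Q^0,\dots,Q^t$ within $1/t$.

Polynomially many instances can be combined into one block-diagonal instance.

A *pipeline of depth $j$* is a composition of $j$ stages in which all intermediate strings have length $N^{O(1)}$. At most two stages are Pow. The others are deterministic logspace maps from a fixed finite list.

**Lemma 5.** A pipeline of depth $j$ is computable in space $O(s)$, where $s=j\log N$.

*Proof.* Compose the stages by recomputing intermediate bits on demand. It remains to implement Pow.

An entry of $Q^i$ is the probability that a walk, possibly killed, ends at a specified vertex. Round the transition probabilities down to $O(\log N)$ bits. Up to any prescribed inverse-polynomial error, the entry is then the acceptance probability of a polynomial-time logspace machine. This gives the deterministic claims.

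In the randomized case, repeated requests must receive the same answer. We use shifted rounding, as in [SZ, GL]. Let $p_1,\dots,p_m$ be the exact entries, and put $h=1/t$ and $\xi=h/(16m)$. By sampling, any $p_i$ can be estimated within $\xi$, with failure probability $\gamma'$, in space $O(\log N+\log\log(1/\gamma'))$. Suppose for now that all estimates succeed.

Consider the $2m$ shifts $\sigma=0,8\xi,\dots,h-8\xi$. For each $i$, at most one shift puts $p_i+\sigma$ at distance less than $4\xi$ from $h\mathbb Z$. So for some shift all estimated distances are at least $3\xi$. Find and store the first such shift. Its true distances are all at least $2\xi$.

Answer each later request for $p_i$ with $h\lfloor(\hat p_i+\sigma)/h\rfloor$, where $\hat p_i$ is a fresh estimate. This answer is within $h$ of $p_i$ and does not depend on the estimate.

Fix the shifts of the two Pow stages in order. The whole computation makes at most $2^{O(s)}\log(1/\gamma')$ estimates. Taking $\gamma'=(\gamma2^{-Cs})^2$ for a large constant $C$ makes the total failure probability at most $\gamma$. Clocks and space cutoffs enforce the resource bounds if an estimate fails. ∎

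We also use Newton's iteration for an inverse:

$$X'=2X-XKX\quad\Longrightarrow\quad K^{-1}-X'=(K^{-1}-X)\,K\,(K^{-1}-X). \tag{2}$$

With a common denominator, $j$ exact steps produce numbers of $2^jN^{O(1)}$ bits. For $j=\lceil\ell(N,\epsilon)\rceil$ this is polynomial in $N$, so these steps form a pipeline of depth $j$.

## 3. A bound on currents

A digraph on $V$ with weights $w_{uv}\ge0$ is *Eulerian* if $d_u:=\sum_vw_{uv}=\sum_vw_{vu}$ for every $u$. Its walk moves from $u$ to $v$ with probability $w_{uv}/d_u$. Its Laplacian is given by

$$(Lx)_u=\sum_vw_{uv}(x_u-x_v).$$

Loops affect neither $L$ nor hitting probabilities, so we discard them here. We assume the graph is connected. Being Eulerian, it is then strongly connected. Hence $LL^+=L^+L=\Pi$, the orthogonal projection onto $\mathbf 1^\perp$.

Put $c_{uv}=(w_{uv}+w_{vu})/2$. An *edge* is an unordered pair with $c_{uv}>0$, and $c_{uv}$ is its *conductance*. The matrix $U=(L+L^T)/2$ is the undirected Laplacian with these conductances. The reversed graph is Eulerian, with Laplacian $L^T$ and the same conductances.

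Let $c(\partial S)$ be the total conductance between $S$ and its complement. It equals the total weight leaving $S$, and also the total weight entering $S$. Write $\operatorname{osc}(x)=\max x-\min x$.

**Lemma 6.** For $x\in\mathbb R^V$, $S\subseteq V$ and $u,v\in S$,

$$c_{uv}|x_u-x_v|\le\sum_{a\in S}\max\{(Lx)_a,0\}+\operatorname{osc}(x)\,c(\partial S).$$

*Proof.* Assume $x_u>x_v$, and subtract a constant so that $x_u=-x_v>0$. Then $|x_b|\le\operatorname{osc}(x)$ for all $b$. Let $X=\{a\in S:x_a>0\}$. Since $d_a=\sum_bw_{ba}$,

$$\sum_{a\in X}(Lx)_a=\sum_{a\in X}\sum_{b\in V}(w_{ba}x_a-w_{ab}x_b).$$

The terms with $b\in X$ cancel. The terms with $b\in S\setminus X$ are nonnegative, and the one with $(a,b)=(u,v)$ equals $c_{uv}(x_u-x_v)$. The terms with $b\notin S$ sum to at least $-\operatorname{osc}(x)c(\partial S)$. ∎

Fix a nonempty set $T\subsetneq V$ of *terminals*. Let $\Gamma$ be the inverse of the principal submatrix of $L$ on $V\setminus T$, extended by zeros. For the walk started at $s$, the expected number of visits to $u$ before hitting $T$ is $\Gamma_{su}d_u$. In particular $\Gamma\ge0$.

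Let $g$ be row $s$ of $\Gamma$. Then $L^Tg$ equals the indicator of $s$ outside $T$, and is nonpositive on $T$. Lemma 6 for the reversed graph, with $S=V$, gives

$$|\Gamma_{su}-\Gamma_{sv}|\le1/c_{uv}\qquad\text{for every edge }uv. \tag{3}$$

## 4. One contraction for all scales

Define the *bottleneck* of a vertex by

$$\beta(u)=\max_{\text{paths from }u\text{ to }T}\ \ \min_{e\text{ on the path}}c_e,$$

where paths use undirected edges and $\beta=\infty$ on $T$. Clearly $\beta(u)\ge\min\{c_{uv},\beta(v)\}$. Applying this in both directions gives

$$c_{uv}>\min\{\beta(u),\beta(v)\}\quad\Longrightarrow\quad\beta(u)=\beta(v)<\infty. \tag{4}$$

Fix $M\ge1$. Call an edge $uv$ *heavy* if $c_{uv}>M\min\{\beta(u),\beta(v)\}$. A *cluster* is a connected component of the graph on $V$ formed by the heavy edges. By (4), $\beta$ has a constant value $\beta(X)$ on each cluster $X$, and every terminal is a cluster by itself.

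Contract the clusters. This gives a graph $G'$ with weights $w'_{XY}=\sum_{u\in X,v\in Y}w_{uv}$ for $X\ne Y$, and no loops. It is connected and Eulerian. Primes denote quantities in $G'$.

Fix $z\in T$. Let $h_u$ be the probability that the walk from $u$ first enters $T$ at $z$, and define $h'$ likewise in $G'$. Write $[u]$ for the cluster of $u$.

**Lemma 7 (contraction lemma).**

1. From every starting cluster, the walk in $G'$ hits $T$ in expected time at most $n^4M$.
2. For every vertex $u$, $|h_u-h'_{[u]}|\le2n^5/M$.

*Proof of 1.* Let $X$ be a nonterminal cluster. No edge leaving $X$ is heavy, so

$$d'_X=c(\partial X)\le n^2M\beta(X).$$

A simple path attaining the bottleneck projects to a walk in $G'$ from $X$ to $T$. That walk has fewer than $n$ edges, each of conductance at least $\beta(X)$. The rows of $\Gamma'$ vanish on $T$, so (3) in $G'$ gives $\Gamma'_{YX}\le n/\beta(X)$ for all $Y$. The expected hitting time from $Y$ is therefore

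$$\sum_{X\text{ nonterminal}}\Gamma'_{YX}d'_X\le n^4M.$$

*Proof of 2.* Put $\bar h_u=h'_{[u]}$ and $r=L\bar h$. The vector $\bar h-h$ vanishes on $T$, and $Lh=0$ outside $T$. Hence

$$\bar h-h=\Gamma r. \tag{5}$$

We claim that every nonterminal cluster $X$ satisfies

$$\sum_{u\in X}r_u=0,\qquad\sum_{u\in X}|r_u|\le2n^3\beta(X). \tag{6}$$

The first sum equals $(L'h')_X$, which is zero.

For the second, let $S$ be the set of vertices reachable from $X$ along edges of conductance greater than $\beta(X)$. By (4), $\beta=\beta(X)$ throughout $S$. So $S$ contains no terminal, and since $M\ge1$ it is a union of clusters. Every edge leaving $S$ has conductance at most $\beta(X)$. Thus $c(\partial S)\le n^2\beta(X)$.

For every cluster $Y\ne X$ we have

$$c'_{XY}|h'_X-h'_Y|\le c(\partial S).$$

If $Y\subseteq S$, this is Lemma 6 in $G'$, because $L'h'=0$ on the clusters of $S$ and $\operatorname{osc}(h')\le1$. Otherwise it follows from $c'_{XY}\le c(\partial S)$. Since $w'_{XY}\le2c'_{XY}$,

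$$\sum_{u\in X}|r_u|\le\sum_{Y\neq X}w'_{XY}|h'_X-h'_Y|\le2n\,c(\partial S).$$

This proves (6).

Any two vertices of $X$ are joined by a path of fewer than $n$ heavy edges. By (3), every row of $\Gamma$ varies by at most $n/(M\beta(X))$ on $X$. With (6), this gives

$$\Big|\sum_{u\in X}\Gamma_{su}r_u\Big|\le\frac{n}{M\beta(X)}\cdot2n^3\beta(X)=\frac{2n^4}{M}.$$

Sum over the nonterminal clusters and apply (5). ∎

**Proof of Theorem 4(1).** Pad the input so that $N\ge1/\epsilon$. For $u\notin T$, the value $\beta(u)$ is the largest conductance $c$ such that edges of conductance at least $c$ connect $u$ to $T$. So $\beta$, the clusters and $G'$ are computable in deterministic logspace.

Take $M=\lceil6n^5/\epsilon\rceil$ and $t=\lceil3n^4M/\epsilon\rceil$. Make the terminals of $G'$ absorbing. Use Pow to estimate the probability of being at $z$ after $t$ steps. Three errors arise, each at most $\epsilon/3$:

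- the contraction error, by Lemma 7(2);
- the probability of not yet being absorbed, by Lemma 7(1) and Markov's inequality;
- the error of Pow.

This is a constant-depth pipeline with one Pow stage. ∎

## 5. The solver

We first prove Theorem 1 for the Laplacian $L$ of a connected Eulerian graph with $n\ge2$.

### 5.1 Tree coordinates

Take a maximum spanning tree for the conductances. In this section $e,f,g,h$ denote tree edges. Name the endpoints of $e$ as $e^+$ and $e^-$. Let $S_e$ be the component containing $e^+$ when $e$ is removed from the tree. Put

$$\chi_e=\mathbf 1_{e^+}-\mathbf 1_{e^-},\qquad F_e=\Pi\mathbf 1_{S_e}.$$

Let $B$ have rows $\chi_e^T$, and let $F$ have columns $F_e$. Then $BF=I$. Since $B$ is injective on $\mathbf 1^\perp$, also $FB=\Pi$. Define

$$K=F^TLF,\qquad Y=BL^+B^T.$$

The two identities give $Y=K^{-1}$ and $L^+=FYF^T$. The matrices $F$ and $K$ are computable exactly in logspace.

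By maximality of the tree, every edge leaving $S_e$ has conductance at most $c_e$. So $c(\partial S_e)\le n^2c_e/4$, and

$$\|LF_e\|_1=\|L^TF_e\|_1=2c(\partial S_e)\le n^2c_e,\qquad\|F_e\|_U^2=c(\partial S_e)\le n^2c_e. \tag{7}$$

Since $\|F_e\|_\infty\le1$, it follows that

$$|K_{ef}|\le n^2\min\{c_e,c_f\}. \tag{8}$$

We measure errors in $Y$ by the norm

$$\|E\|_*=\max_{e,f}\ |E_{ef}|\max\{c_e,c_f\}.$$

**Lemma 8.** If $\|\tilde Y-Y\|_*\le\epsilon/n^6$, then $Z=F\tilde YF^T$ satisfies (1) for $A=L$.

*Proof.* Put $E=\tilde Y-Y$ and $\Delta=Z-L^+=\sum_{e,f}E_{ef}F_eF_f^T$. For $b\in\operatorname{im}L$ and $x=L^+b$, we have $Zb-x=\Delta Lx$ and $LZb-b=L\Delta b$.

By (7) and $|E_{ef}|\le\|E\|_*/c_f$,

$$\|\Delta L\|_2\le\sum_{e,f}|E_{ef}|\,\|F_e\|_2\,\|L^TF_f\|_2\le n^5\|E\|_*.$$

The same bound holds for $\|L\Delta\|_2$, using $|E_{ef}|\le\|E\|_*/c_e$. This proves the first and third inequalities of (1).

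For the second, write $\Delta Lx=FEKBx$ and note that $|(Bx)_g|\le\|x\|_U/\sqrt{c_g}$. By (7) and (8),

$$\|\Delta Lx\|_U\le\sum_{e,f,g}n\sqrt{c_e}\cdot\frac{\|E\|_*}{\sqrt{c_ec_f}}\cdot n^2\sqrt{c_fc_g}\cdot\frac{\|x\|_U}{\sqrt{c_g}}\le n^6\|E\|_*\|x\|_U.\qquad∎$$

### 5.2 A first approximation from hitting probabilities

Fix a tree edge $f$. Attach a new vertex $z$ to $f^+$ by two opposite arcs of weight $c_f$. The enlarged graph is Eulerian. For $u\in V$, let $p_u$ be the probability that its walk from $u$ hits $z$ before $f^-$.

Keep writing $L$ for the original Laplacian. The harmonic equations give $(Lp)_u=0$ for $u\ne f^\pm$, and $(Lp)_{f^+}=c_f(1-p_{f^+})$. The entries of $Lp$ sum to zero, so

$$Lp=c_f(1-p_{f^+})\chi_f.$$

Since $p_{f^-}=0$, Lemma 6 with $S=V$ gives $c_fp_{f^+}\le c_f(1-p_{f^+})$. Thus $p_{f^+}\le1/2$. Multiplying the displayed equation by $\chi_e^TL^+$ gives

$$c_fY_{ef}=\frac{p_{e^+}-p_{e^-}}{1-p_{f^+}}. \tag{9}$$

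The numerator has absolute value at most $1$, and the denominator is at least $1/2$. So estimates of $p$ within $\eta\le1/4$ determine $Y_{ef}$ within $16\eta/c_f$.

The reversed graph has the same tree, and its matrix is $Y^T$. The same procedure applied there determines $Y_{ef}$ within $16\eta/c_e$. For each pair $(e,f)$, use the estimate with the smaller error bound.

Take $\eta=1/(16n^4N)$ and apply Theorem 4(1) to all $2(n-1)$ enlarged graphs together. A constant-depth pipeline with one Pow stage then produces $X_0$ with

$$n^4\|Y-X_0\|_*\le1/N. \tag{10}$$

### 5.3 Higher precision

For all matrices $E,E'$,

$$\|EKE'\|_*\le n^4\|E\|_*\|E'\|_*. \tag{11}$$

Indeed, by (8), each term $|E_{ef}K_{fg}E'_{gh}|$ is bounded both by

$$\frac{\|E\|_*}{c_e}\cdot n^2c_g\cdot\frac{\|E'\|_*}{c_g}\qquad\text{and by}\qquad\frac{\|E\|_*}{c_f}\cdot n^2c_f\cdot\frac{\|E'\|_*}{c_h}.$$

Summing over $f$ and $g$ gives (11).

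Set $X_{j+1}=2X_j-X_jKX_j$. By (2), (10) and (11),

$$n^4\|Y-X_j\|_*\le N^{-2^j}.$$

For $j=\lceil\ell(N,\epsilon)\rceil$, the right side is at most $\epsilon/N^2$. So Lemma 8 applies to $\tilde Y=X_j$. The pipeline has depth $O(\ell)$ and one Pow stage, and Lemma 5 gives the space bound.

If $L$ is symmetric, replace $\tilde Y$ by $(\tilde Y+\tilde Y^T)/2$. This does not increase the error. The second inequality of (1) then says that $\|L^{1/2}\Delta L^{1/2}\|_2\le\epsilon$. Since $\Delta=\Pi\Delta\Pi$, we get $-\epsilon L^+\preceq\Delta\preceq\epsilon L^+$.

A disconnected graph is treated component by component, with $Z=0$ on isolated vertices.

### 5.4 General RCDD matrices

We use Gremban's double cover [Gr]. Given $A$, form a graph on vertices $i^+,i^-$ for $1\le i\le n$, together with a vertex $0$. Its arcs are as follows.

- For $i\ne j$ with $A_{ij}<0$: arcs $i^\pm\to j^\pm$ of weight $|A_{ij}|$.
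- For $i\ne j$ with $A_{ij}>0$: arcs $i^\pm\to j^\mp$ of weight $A_{ij}$.
- Arcs $i^\pm\to0$ of weight $A_{ii}-\sum_{j\ne i}|A_{ij}|$.
- Arcs $0\to i^\pm$ of weight $A_{ii}-\sum_{j\ne i}|A_{ji}|$.

This graph is Eulerian, and it is undirected if $A$ is symmetric. Let $L$ be its Laplacian. The isometry $Jx=(x,-x,0)/\sqrt2$ satisfies $LJ=JA$ and $L^TJ=JA^T$.

So, with respect to $\operatorname{im}J$ and its orthogonal complement, the matrices $L$, $L^+$ and $(L+L^T)/2$ are block diagonal. Their first blocks are $A$, $A^+$ and $(A+A^T)/2$.

Compute $Z_L$ for $L$ and output the rational matrix $J^TZ_LJ$. To obtain (1) for $A$, apply (1) for $L$ to $Jb$ and keep the first block of each error vector. This increases none of the three errors. The semidefinite inequalities are preserved by $X\mapsto J^TXJ$. This proves Theorem 1. ∎

**Proof of Corollary 2.** Let $D$ be the degree matrix, including any loops, so that $\mathcal L=D^{-1/2}LD^{-1/2}$. Let $P_0$ be the orthogonal projection onto $(D^{1/2}\mathbf 1)^\perp=\operatorname{im}\mathcal L$, and put $H=P_0D^{1/2}$.

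For $y\in\operatorname{im}\mathcal L$ we have $\mathcal LD^{1/2}L^+D^{1/2}y=y$. Hence $\mathcal L^+=HL^+H^T$.

Apply Theorem 1 to $L$ with accuracy $\epsilon\lambda/2$. Then $HZH^T$ lies between $(1\pm\epsilon\lambda/2)\mathcal L^+$, so $\|HZH^T-\mathcal L^+\|_2\le\epsilon/2$. Finally, evaluate $HZH^Tb$ within $\epsilon/2$. This needs the square roots of the degrees to only $N^{O(1)}$ bits. ∎

## 6. Eigenvalues and long walks

For matrices, $\|\cdot\|_\infty$ is the maximum absolute row sum. Let $L$ be an undirected Laplacian, $D$ a positive diagonal matrix, and $s>0$. Define

$$R_s=(L+sD)^{-1}sD.$$

This matrix is nonnegative and satisfies $R_s\mathbf 1=\mathbf 1$, so it is stochastic. In the next lemma $s$ may be exponentially small.

**Lemma 9.** Given $L,D,s,\epsilon$, and $k$ in unary, a pipeline of depth $O(\ell(N,\epsilon))$ computes $R_s,\dots,R_s^k$ within $\epsilon$ in $\|\cdot\|_\infty$.

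*Proof.* Each column of $R_s$ has Euclidean norm at most $\sqrt n$ and solves a system in the RCDD matrix $L+sD$. So Theorem 1 gives all entries within $\xi=\epsilon/(4nk)$, using one Pow stage.

Subtract $\xi$ from each estimate and replace negative results by zero. The resulting matrix $\tilde R$ satisfies $0\le\tilde R\le R_s$, so it is substochastic. By telescoping, $\|\tilde R^i-R_s^i\|_\infty\le2nk\xi=\epsilon/2$ for $i\le k$.

We power $\tilde R$ as in [AKM+]. Let $\Sigma$ be the nilpotent shift matrix of order $k+1$, and put $H=I-\Sigma\otimes\tilde R$. The powers $\tilde R^0,\dots,\tilde R^k$ appear as blocks of $H^{-1}$, and all other blocks are zero. A second Pow stage therefore gives $X_0$ with $2\|H^{-1}-X_0\|_\infty\le1/N$.

Since $\|H\|_\infty\le2$, iteration (2) gives $2\|H^{-1}-X_j\|_\infty\le N^{-2^j}$. Take $j=\lceil\ell(N,\epsilon)\rceil$. ∎

### Proof of Theorem 3

Let $0=\lambda_1\le\dots\le\lambda_n$ be the eigenvalues. They are also the eigenvalues of $D^{-1}L$, so $R_s$ has eigenvalues $s/(s+\lambda_i)$.

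The nonzero $\lambda_i$ lie in $[2^{-p},2^p]$ for an explicit $p=N^{O(1)}$. To see this, clear the denominators of $D^{-1}L$. The resulting integer matrix has eigenvalues at most $2^{N^{O(1)}}$, and the product of its nonzero eigenvalues is a positive integer.

As in [DT], we detect eigenvalues through the trace of a polynomial. Put $\theta=\delta/3$ and $d=\lceil18\theta^{-2}\log(8n)\rceil$, and let

$$\psi(x)=\sum_{j>d/2}\binom djx^j(1-x)^{d-j}.$$

This polynomial maps $[0,1]$ into $[0,1]$. The absolute values of its coefficients sum to at most $3^d$.

If $\lambda\le s/(1+\theta)$, then $s/(s+\lambda)\ge\frac12+\frac\theta6$. If $\lambda\ge(1+\theta)s$, then $s/(s+\lambda)\le\frac12-\frac\theta6$. By Hoeffding's inequality, $\psi(s/(s+\lambda))$ is within $1/(8n)$ of $1$ in the first case and of $0$ in the second.

Apply Lemma 9 with $k=d$ and accuracy $3^{-d}/(8n)$. This gives a number $\nu(s)$ within $1/8$ of $\operatorname{tr}\psi(R_s)$. Therefore

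$$\#\{i:\lambda_i\le s/(1+\theta)\}-\tfrac14\ \le\ \nu(s)\ \le\ \#\{i:\lambda_i<(1+\theta)s\}+\tfrac14. \tag{12}$$

The accuracy is $N^{-O(\delta^{-2})}$, so the pipeline has depth $O(\log(2/\delta))$.

Do this simultaneously for all $s_j=2^{-p-1}(1+\theta)^j$, up to the first value exceeding $2^{p+1}$. There are polynomially many such values. For each index $i$, take the first $j$ with $\nu(s_j)\ge i-\frac12$. It exists by (12), which also gives $\lambda_i<(1+\theta)s_j$.

If $j=0$, then $\lambda_i<2^{-p}$, so $\lambda_i=0$ and we output $0$. Otherwise, (12) at $s_{j-1}$ gives $\lambda_i>s_j/(1+\theta)^2$. Then $|s_j-\lambda_i|\le\delta\lambda_i$, and we output $s_j$. ∎

### Proof of Theorem 4(2)

Pad the input so that $N\ge1/\epsilon$. Let $W$ be the symmetric weight matrix, with loops allowed, and let $D$ be the degree matrix. Put $P=D^{-1}W$ and $Q=P^2$. It suffices to approximate $Q^\tau$ for $\tau=\lfloor t/2\rfloor$, and to multiply by $P$ if $t$ is odd.

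We first show that

$$\|Q^{j+1}-Q^j\|_\infty\le n^3/j\qquad(j\ge1). \tag{13}$$

The matrix $Q$ is diagonalizable with spectrum in $[0,1]$. So each entry of $Q^{j+1}-Q^j$ has the form $\sum_ia_i\mu_i^j$, with fewer than $n$ distinct $\mu_i\in(0,1)$. By Rolle's theorem, such a sum changes sign fewer than $n$ times as $j$ grows.

Each sequence $(Q^j)_{uv}$ therefore consists of at most $n$ monotone runs in $[0,1]$. Summing over the entries gives

$$\sum_{j\ge1}\|Q^{j+1}-Q^j\|_\infty\le n^3.$$

The summands are nonincreasing because $Q$ is stochastic. This proves (13).

Let $k=\lceil200n^6/\epsilon^2\rceil$. If $\tau<k$, use Pow directly. Otherwise put $s=k/\tau$. The matrix $D(I-Q)=D-WD^{-1}W$ is an undirected Laplacian, and for this Laplacian

$$R_s=\sum_{j\ge0}\frac{s}{(1+s)^{j+1}}Q^j.$$

Thus $R_s^k=\mathbb E\,Q^\Theta$, where $\Theta$ is a sum of $k$ independent geometric variables. Its mean is $\tau$, and its variance is $\tau+\tau^2/k\le2\tau^2/k$.

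By Chebyshev's inequality, $\Pr[\Theta<\tau/2]\le8/k$. When $\Theta\ge\tau/2$, inequality (13) gives $\|Q^\Theta-Q^\tau\|_\infty\le2n^3|\Theta-\tau|/\tau$. Hence

$$\|R_s^k-Q^\tau\|_\infty\le16/k+2n^3\sqrt{2/k}\le\epsilon/2.$$

Lemma 9 computes $R_s^k$ within $\epsilon/2$ in constant depth. ∎

## 7. Barriers to further improvement

In this section, "solving" a system means meeting only the first inequality of (1). All reductions use deterministic logspace.

**Proposition 10.**

1. Solving symmetric RCDD systems to inverse-polynomial accuracy is hard for promise-$\mathsf{BPL}$.
2. Reachability in an $m$-vertex digraph with layers $0,\dots,k$ reduces to solving a symmetric RCDD system with $N=m^{O(1)}$ and $\epsilon=m^{-O(k^2)}$.
3. With arbitrary weights, computing $\mathcal L^+b$ to additive error $1$, for $b\in\operatorname{im}\mathcal L$ with $\|b\|_2\le1$, is $\mathsf{NL}$-hard.
4. Solving systems that are only row-diagonally dominant, to inverse-polynomial accuracy, is $\mathsf{NL}$-hard.

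On the instances of part 2, for $k\ge2$, Theorem 1 uses space $O(\log m\log k)$. This is Savitch's bound, so a deterministic solver with $o(\ell)$ in place of $\ell$ would improve it.

*Proof.* **1.** Take the layered configuration graph of a randomized logspace machine. It has $m$ vertices and layers $0,\dots,k$, where $k\le m$, and two arcs leave each nonfinal vertex. Make the arcs undirected. Give those between layers $j$ and $j+1$ weight $q^j$, where $q=20m^2$.

Before the last layer, each step of the walk goes backward with probability at most $m/q$. So the walk can be coupled with the machine, except with probability $1/20$.

The probabilities of first entering the last layer at an accepting vertex lie in $[0,1]$. They solve a system whose matrix is a nonsingular principal submatrix of the Laplacian. Solving it to relative error $1/(20m)$ gives the acceptance probability within $1/10$.

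**2.** Let $s$ lie in layer $0$ and $t$ in layer $k$, where $1\le k<m$. Let $H$ be the adjacency matrix with directions forgotten. Then $(H^j)_{st}=0$ for $j<k$, and $(H^k)_{st}$ counts the directed paths from $s$ to $t$.

Put $q=8m^{k+1}$, $A=qI-H$ and $x=A^{-1}\mathbf 1_t$. Then $\|x\|_2\le1$ and

$$x_s=\sum_{j\ge k}(H^j)_{st}\,q^{-j-1}.$$

If a directed path exists, then $x_s\ge q^{-k-1}$. Otherwise $x_s\le2m^{k+1}q^{-k-2}=q^{-k-1}/4$. Accuracy $\epsilon=q^{-k-1}/4$ distinguishes the two cases.

**3.** In the undirected graph of part 2, join each vertex $v$ to a new vertex $z$ with weight $q-\deg_H(v)$. The resulting Laplacian $L$ has $A$ as the principal submatrix omitting $z$. Hence

$$x_s=(\mathbf 1_s-\mathbf 1_z)^TL^+(\mathbf 1_t-\mathbf 1_z).$$

Add loops, which [LG] allows, to make every degree $q^{k+2}$. Then $\mathcal L^+=q^{k+2}L^+$. Take $b=(\mathbf 1_t-\mathbf 1_z)/2$ and $y=\mathcal L^+b$. The difference $y_s-y_z$ is at least $q/2$ if a path exists, and at most $q/8$ otherwise. Since $q\ge32$, additive error $1$ decides layered reachability, which is $\mathsf{NL}$-complete.

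**4.** Take a simple digraph on $m$ vertices with $s\ne t$. Add any missing arcs from the other vertices to $s$. This does not change what is reachable from $s$. Let $L$ be the out-degree Laplacian, and put

$$A_0=L+\mathbf 1_t\mathbf 1_t^T,\qquad\alpha=(2m)^{-m-1},\qquad A=A_0+\alpha I,\qquad x=A^{-1}\mathbf 1_t.$$

We have $A^{-1}\ge0$ and $\mathbf 1-x=\alpha A^{-1}\mathbf 1$. So $x\in[0,1]^m$. If $t$ is unreachable from $s$, then $x_s=0$.

Otherwise every vertex reaches $t$, so $A_0$ is nonsingular. It is an integer matrix with absolute row sums at most $2m$. The Neumann series and Cramer's rule give $0\le A^{-1}\le A_0^{-1}\le(2m)^m$ entrywise. Hence $x_s\ge1-\alpha m(2m)^m=1/2$. Relative error $1/(5m)$ distinguishes the two cases. ∎
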